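\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\bbox}{\operatorname{Box}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}

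\begin{document}

\title[Toric Stack Bundles via Shift Operators]{The Mirror Theorem for Toric Stack Bundles\\ via Shift Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jiang, Tseng and You that the extended $I$-function of a toric stack bundle lies on Givental's Lagrangian cone. The proof is based on shift operators. It needs neither the quantum Riemann-Roch theorem nor recursion relations between fixed loci.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A mirror theorem computes the genus $0$ Gromov-Witten invariants of a space by placing an explicit series, the $I$-function, on Givental's Lagrangian cone. Such theorems were proved for toric stacks in \cite{CCIT}, \cite{CCK} and for toric bundles in \cite{Brown}. Jiang, Tseng and You \cite[Theorem 3.5]{JTY} obtained the common generalization to the toric stack bundles $\cP\to B$ of \cite{Jiang}. This paper gives a simpler proof of their result, stated below as Theorem \ref{main}. We allow any smooth projective base, any defining line bundles and any semi-projective fiber, including fibers with generic stabilizers.

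The proof in \cite{JTY}, like those in \cite{Brown} and \cite{CCIT}, has two computational parts. The first evaluates the contributions of multiple covers of one-dimensional orbits and matches them with the residues of the $I$-function. The second places the restriction of the $I$-function to each fixed locus on a twisted cone, by means of the orbifold quantum Riemann-Roch theorem \cite{Tseng}. Quantum Riemann-Roch also underlies the later mirror theorems for non-split bundles \cite{IK}, \cite{Koto}, \cite{CFK}. A different route, through quasimap wall-crossing, is proposed in \cite{ST}.

We avoid both computations. Suppose that the fiber is proper. Let $f$ be the point of the cone with the same polynomial part in $z$ as the $I$-function, and let $\epsilon$ be a nonzero coefficient of $I-f$ of lowest degree. Three short steps give a contradiction.
\begin{enumerate}
\item A shift operator would turn a pole of $\epsilon$ at $z\neq0$ into a pole in the equivariant parameters alone, which properness forbids. So $\epsilon$ is a polynomial in $z^{-1}$.
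\item The difference equations of $I$ force the most singular coefficient of $\epsilon$ on a fixed locus to be a monomial of known degree.
\item As the equivariant parameters tend to infinity, the polar parts of $I$ and $f$ agree in that degree. To see this we need only the \emph{rank} of an index bundle.
\end{enumerate}
The case of a non-proper fiber follows by compactification. From Gromov-Witten theory we assume only the foundations, virtual localization and the formal properties of the cone.

The closest earlier work is Iritani's proof of the mirror theorem for toric manifolds \cite{Iritani}, where he asks whether the method extends to toric orbifolds and toric fibrations. The idea of using shift operators and the equations they impose on $I$ is his, and Proposition \ref{shift} adapts his Theorem 3.14. Shift operators come from \cite{Seidel}, \cite{OP}, \cite{BMO}; for orbifolds see \cite{TW} and \cite{Gonzalez}, and for their relation to quantum Riemann-Roch see \cite{IK}. Over a general base the shift equations do not determine $I$, because they do not see the invariants of $B$. Our contribution is the three-step argument, which closes this gap. We also use two known facts, and include their proofs: the cutting argument of \cite{Giv98}, \cite{Brown} (Lemma \ref{restrict}) and a degree formula for gerbes from \cite{AJT} (Lemma \ref{gerbe}).

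Section \ref{sec:prep} fixes notation. Section \ref{sec:bundles} introduces toric stack bundles and states the theorem. Section \ref{sec:loc} contains the localization arguments, and Section \ref{sec:proof} proves the theorem.

All stacks are over $\CC$ and cohomology has complex coefficients. Koszul signs are understood for odd classes, and tori are replaced by finite covers when convenient.

\section{Preparatory material}\label{sec:prep}

\subsection{Gromov-Witten theory}\label{sec:GW}
Let $\mathcal Y$ be a smooth proper Deligne-Mumford stack with projective coarse space and an action of a torus $\TT$. Put $R=H^*_\TT(\mathrm{pt})$ and $H=H^*_\TT(\mathcal{IY})$, where $\mathcal{IY}$ is the inertia stack. Then $H$ is a free $R$-module and the orbifold Poincar\'e pairing $(-,-)$ is perfect over $R$. Let $\{\phi_a\}$, $\{\phi^a\}$ be dual bases. Correlators $\langle\cdots\rangle_{0,p,\beta}\in R$ are virtual integrals over the stacks of twisted stable maps of \cite{AGV}, with $\psi$-classes taken on the coarse curve. They agree with the weighted integrals used in \cite{JTY}.

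Let $\Lambda$ be the ring of formal series in Novikov variables $Q^\beta$ and finitely many further variables. Here $\beta$ runs over rational classes in the Mori cone with a fixed common denominator. The \emph{degree} of a monomial is the pairing of $\beta$ with a fixed ample class, plus the total degree in the further variables. There are finitely many monomials below any given degree. Put
\[
\cH=\big(H\otimes_R\Frac R[z]\big)\hot\Lambda,\qquad \cH_+=H[z]\hot\Lambda .
\]
No equivariant parameter is inverted in $\cH_+$. We call an element of $\cH$ \emph{non-localized} if its coefficients, expanded at $z=\infty$, lie in $H(\!(z^{-1})\!)$.

The Lagrangian cone $\cL_{\mathcal Y}$ consists of the series
\begin{equation}\label{point}
f=z+\bt(z)+\sum_{\beta,p,a}\frac{Q^\beta}{p!}
\Big\langle\frac{\phi_a}{z-\psi},\bt(-\psi),\dots,\bt(-\psi)\Big\rangle_{0,p+1,\beta}\phi^a ,
\end{equation}
where the \emph{input} $\bt\in\cH$ has no term of degree $0$ and its coefficients are polynomial in $z$. We have changed the usual sign of $z$, so that the $J$-function is the point with input $\bt=\tau$. For $u\in H\hot\Lambda$ with no term of degree $0$, the fundamental solution is
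\[
M_u(z)\alpha=\alpha+\sum_{\beta,p,a}\frac{Q^\beta}{p!}
\Big\langle\frac{\phi_a}{z-\psi},\alpha,u,\dots,u\Big\rangle_{0,p+2,\beta}\phi^a .
\]
The coefficients of these series are rational in $z$, by localization. Every element of $M_u\cH_+$ is non-localized, and $M_u$ is the identity in degree $0$.

We use the following standard consequences of the string, dilaton and divisor equations and the topological recursion relations; see \cite{Giv04}, \cite[Section 3.1]{Tseng} and \cite[Appendix B]{CCIT09}.
\begin{description}
\item[(F1)] If $\bt\in\cH_+$, then the point \eqref{point} lies in $zM_u\cH_+$ for some $u$ as above.
\item[(F2)] $(M_u(-z)\alpha,M_u(z)\alpha')=(\alpha,\alpha')$.
\item[(F3)] Let $\eta\in H^2_\TT(\mathcal Y)$, and let $\partial$ be a continuous derivation of $\Lambda$ with $\partial Q^\beta=(\eta\cdot\beta)Q^\beta$. Then $\eta+z\partial$ preserves $M_u\cH_+$. This is the quantum differential equation.
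\item[(F4)] For a formal parameter $t\in H^2_\TT(\mathcal Y)$, the cone is preserved by substituting $e^{t\cdot\beta}Q^\beta$ for $Q^\beta$ and multiplying by $e^{t/z}$.
\end{description}

\subsection{Toric stacks}\label{sec:toric}
Let $(\bN,\Sigma,\rho)$ be a stacky fan \cite{BCS} with ray vectors $\rho_1,\dots,\rho_n\in\bN$. Write $\bar k$ for the image of $k\in\bN$ in $\bN_{\mathbb R}$. We assume that $\Sigma$ is semi-projective: its support $|\Sigma|$ is convex of full dimension and carries a strictly convex piecewise linear function. The extension data are a finite set $S=\{\rho_{n+1},\dots,\rho_{n+m}\}\subset\bN$ with image in $|\Sigma|$. We may assume that $\rho_1,\dots,\rho_{n+m}$ generate $\bN$; see Remark \ref{conventions}.

Let $\mathbb L$ be the kernel of the resulting map $\ZZ^{n+m}\to\bN$. The torus $G=\mathbb L\otimes\CC^\times$ acts on $\CC^{n+m}$, whose coordinates we call $w_i$. The letter $\sigma$ always denotes a top-dimensional cone, viewed as a subset of $\{1,\dots,n+m\}$. The toric stack is
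\[
\mathcal X=[\mathcal U/G],\qquad \mathcal U=\bigcup_\sigma\{w_i\ne0\text{ for all }i\notin\sigma\},
\]
and $\TT=\bN\otimes\CC^\times$ acts on it. Let $\{\chi^\sigma_i\}_{i\in\sigma}$ be the basis dual to $\{\bar\rho_i\}_{i\in\sigma}$, and put $\chi_i^\sigma=0$ for $i\notin\sigma$. For $\bar k\in|\Sigma|$ put $\Psi_i(k)=\chi_i^\sigma(k)$, where $\sigma$ is any cone containing $\bar k$.

The chart of $\sigma$ is $[\CC^\sigma/G_\sigma]$, where $G_\sigma$ is the kernel of the isogeny $G\to(\CC^\times)^{\{i\notin\sigma\}}$. We call a coordinate axis of this chart \emph{bounded} if its closure in $\mathcal X$ contains a second fixed point. There are identifications
\[
G_\sigma=\bN\Big/\sum_{i\in\sigma}\ZZ\rho_i=\bbox(\sigma):=\{b\in\bN: 0\le\chi_i^\sigma(b)<1\text{ for all }i\}.
\]
The first sends $\exp(-2\pi\sqrt{-1}\lambda)\in G_\sigma$, with $\lambda\in\mathbb L_\QQ$, to $\sum_{i\notin\sigma}\lambda_i\rho_i$. An element $b$ acts on the $i$-th axis with age $b_i:=\Psi_i(b)$. We write $\hat b$ for its inverse. The twisted sectors of $\mathcal X$ are indexed by $\bigcup_\sigma\bbox(\sigma)$.

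For $\bar k\in|\Sigma|$, let $d_\sigma(k)$ be the curve class whose degree on the $i$-th toric divisor is $\Psi_i(k)-\chi^\sigma_i(k)$. If a divisor has support function $\varphi$, and $\varphi_\sigma$ is the linear extension of $\varphi|_\sigma$, then its degree on $d_\sigma(k)$ is $\varphi(\bar k)-\varphi_\sigma(\bar k)$. By convexity, $d_\sigma(k)$ lies in the Mori cone. It vanishes exactly when $\bar k\in\sigma$.

\section{Toric stack bundles}\label{sec:bundles}

\subsection{Construction}
Let $L_1,\dots,L_{n+m}$ be line bundles on a smooth projective variety $B$. Let $\mathcal U_B\subset\bigoplus L_i^{-1}$ be the open subbundle with fiber $\mathcal U$. The associated toric stack bundle \cite{Jiang} is
\[
\pi:\cP=[\mathcal U_B/G]\longrightarrow B .
\]
Its twisted sectors are indexed like those of $\mathcal X$, with unit classes $\one_b$. Let $U_i$ denote both the equivariant line bundle of which $w_i$ is an invariant section and its first Chern class. Thus $U_i=0$ for $i>n$. A linear form $\chi$ on $\bN$ is regarded as an element of $R$, with the sign for which
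\begin{equation}\label{linear}
\chi=\sum_{i=1}^{n+m}\chi(\rho_i)\big(U_i+c_1(L_i)\big).
\end{equation}
By the Leray-Hirsch theorem and \eqref{linear}, $H=H_\TT^*(\mathcal{IP})$ is spanned over $H^*(B)$ by the products of the classes $\one_b$ with monomials in the $U_i$.

The fixed component $\cP_\sigma$ attached to $\sigma$ is a $G_\sigma$-gerbe over $B$, with normal bundle $\bigoplus_{i\in\sigma}U_i$. On it, $U_i=0$ for $i\notin\sigma$ and $U_i\in\chi_i^\sigma+H^2(B)$ for $i\in\sigma$. An element $g\in\cH$ is the same as the collection of its restrictions $g_{\sigma,b}$ to the sectors $b\in\bbox(\sigma)$ of the $\cP_\sigma$. These have coefficients in $H^*(B)\otimes\Frac R[z]$, and
\begin{equation}\label{pairing}
(g,g')=\sum_{\sigma}\sum_{b\in\bbox(\sigma)}\frac1{|G_\sigma|}\int_B\frac{g_{\sigma,\hat b}\,g'_{\sigma,b}}{\prod_{i\in\sigma:\,b_i=0}U_i}.
\end{equation}

For $D\in H_2(B;\ZZ)$ put
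\[
\kappa(D)=\sum_{i=1}^{n+m}(c_1(L_i)\cdot D)\,\rho_i\in\bN .
\]
We record a curve class $\beta$ of $\cP$ by $D=\pi_*\beta$ and the numbers $U_i\cdot\beta$, which are subject to $\sum(U_i\cdot\beta)\bar\rho_i=-\overline{\kappa(D)}$. Curves in $\cP_\sigma$ lying over $D$ have the class $\beta_\sigma(D)$ given by $U_i\cdot\beta_\sigma(D)=-\chi_i^\sigma(\kappa(D))$.

\subsection{Main result}
Introduce variables $x_{n+1},\dots,x_{n+m}$, and put $x_i=1$ for $i\le n$. For $\ell\in\QQ^{n+m}$ with $\sum\ell_i\bar\rho_i=-\overline{\kappa(D)}$, define a class $\beta=\beta(D,\ell)$ and a monomial by
\[
\pi_*\beta=D,\qquad U_i\cdot\beta=\sum_{j=1}^{n+m}\ell_j\Psi_i(\rho_j),\qquad Q^{D,\ell}=Q^\beta\prod_{i>n}x_i^{\ell_i}.
\]
Every monomial in $Q$ and $x$ has this form for a unique pair $(D,\ell)$.

For $k\in\bN$, let $\mathbb K(k)$ be the set of $\ell\in\QQ^{n+m}$ such that $\sum\ell_i\bar\rho_i=-\bar k$ and $\{i:\ell_i\notin\ZZ\}$ is contained in some $\sigma$. For such $\ell$,
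\[
v(k,\ell)=k+\sum_i\lceil\ell_i\rceil\rho_i
\]
is a box element, with ages $\lceil\ell_i\rceil-\ell_i$. For rational $p,q$ with $p-q\in\ZZ$ we put
\[
[U]^p_q=\frac{\prod_{a\in p+\ZZ,\ a\le p}(U+az)}{\prod_{a\in p+\ZZ,\ a\le q}(U+az)},
\qquad
\Phi_\ell=\prod_{i=1}^{n+m}[U_i]^{\ell_i-\lceil\ell_i\rceil}_{\ell_i},
\]
where common factors are cancelled first. Finally, let $\sum_DJ_D(\tau,z)Q^D$ be the $J$-function of $B$.

\begin{defn}
For formal parameters $\tau\in H^*(B)$ and $t\in H^2_\TT(\cP)$, the $S$-extended $I$-function of $\cP$ is
\[
I^S_\cP=e^{t/z}\sum_D\sum_{\ell\in\mathbb K(\kappa(D))}J_D(\tau,z)\,Q^{D,\ell}\,e^{t\cdot\beta(D,\ell)}\,\Phi_\ell\,\one_{v(\kappa(D),\ell)} .
\]
\end{defn}

A summand vanishes on $\mathcal{IP}_\sigma$ unless
\begin{equation}\label{support}
\ell_i\in\ZZ_{\ge0}\quad\text{for all }i\notin\sigma .
\end{equation}
In that case $\beta(D,\ell)=\beta_\sigma(D)+\sum_{i\notin\sigma}\ell_i\,d_\sigma(\rho_i)$ lies in the Mori cone. So $I^S_\cP$ is an element of $\cH$, and its term of degree $0$ is $z$.

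If $\mathcal X$ is not proper, we define $\cL_\cP$ by \eqref{point} with correlators computed by localization. The components $\bt_{\sigma,b}$ of the input are then allowed poles at $\chi_i^\sigma+cz=0$, for $c>0$ and $i$ an unbounded axis of $\sigma$. Section \ref{sec:virt} shows that this makes sense. Such inputs are power series in $z$, as \cite{JTY} requires.

\begin{theorem}[Jiang-Tseng-You]\label{main}
The series $I^S_\cP$ lies on the Lagrangian cone $\cL_\cP$ of the $\TT$-equivariant Gromov-Witten theory of $\cP$.
\end{theorem}

\begin{remark}\label{conventions}
To recover the notation of \cite[Definition 3.3]{JTY}, put $\lambda_i=\ell_i+c_1(L_i)\cdot D$ and $t=\sum t_iU_i$. Besides the sign of $z$, three points deserve mention.
\begin{enumerate}
\item The monomial printed there differs from ours by powers of $x_i$ and $e^{t_i}$ with exponents linear in $D$. These must be absorbed into $Q^D$, as in the change of variables of \cite[Section 5.3]{JTY}.
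\item The sum is printed there over $\lambda$ in the extended Mori cone of the fiber. If the $L_i$ are nef, \eqref{support} shows that this omits no nonzero term. For other $L_i$ the full sum is needed. For example, if $B\times\PP^1$ is presented with $L_1=L_2$ anti-ample, the restriction would delete all terms with $\ell=0$ and $D\ne0$.
\item Adding an element to $S$, with trivial line bundle, does not change $\cP$, and setting the new variable to zero recovers the old $I$-function. So the assumption that the $\rho_i$ generate $\bN$ loses nothing.
\end{enumerate}
\end{remark}

\section{Localization methods}\label{sec:loc}

\subsection{Virtual localization}\label{sec:virt}
We use the localization formula \cite{GP} for $\cP$ only through the two observations below.

An irreducible component of a $\TT$-fixed stable map either maps into some $\cP_\sigma$ or covers the closure of a bounded axis in a fiber. At a marking on a component of the first kind, $\psi$ has weight $0$. Suppose instead that a marking with monodromy $\hat b\in G_\sigma$ lies on a cover of the $i$-th axis. Then $w_i$ vanishes there to an order $c>0$ with $c\equiv-b_i$ modulo $\ZZ$, and $\psi$ has weight $-\chi_i^\sigma/c$. In particular $\bt(-\psi)$ is defined for all the inputs we allow.

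The first observation follows. The $(\sigma,b)$-component of the sum in \eqref{point} vanishes at $z=\infty$, and has poles in $z$ only at
\begin{equation}\label{poles}
z=0\qquad\text{and}\qquad \chi_i^\sigma+cz=0\quad(i\in\sigma,\ c>0,\ c+b_i\in\ZZ),
\end{equation}
with only bounded axes occurring. Hence $\bt$ is recovered from $f$, coefficient by coefficient, by partial fractions.

The second is the gluing rule. At a node whose smoothing has nonzero weight, the contribution of a fixed locus is the product of the contributions of the two sides, joined by
\begin{equation}\label{glue}
\sum_a\frac{\phi_a\otimes\phi^a}{-\psi-\psi'} .
\end{equation}
Indeed, for a node of order $r$ the smoothing has class $(-\psi-\psi')/r$, and the splitting axiom of \cite{AGV} inserts the diagonal $r^{-1}\sum\phi_a\otimes\phi^a$ of the rigidified inertia stack.

The next lemma goes back to \cite{Giv98} and \cite{Brown}. For a single chart it is the necessity of condition (C3) in \cite{JTY}.

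\begin{lemma}\label{restrict}
Let $\Sigma$ be complete, and let $\cP'\subset\cP$ be the open subbundle given by a semi-projective subfan. If $f\in\cL_\cP$, then $f|_{\cP'}\in\cL_{\cP'}$, over the same ring $\Lambda$.
\end{lemma}

\begin{proof}
Call a component of a fixed stable map an \emph{exit} if it covers the closure of an axis that is unbounded in $\cP'$. The series $f|_{\cP'}-z-\bt|_{\cP'}$ is the sum of the contributions of the fixed maps whose first marking lands in $\cP'$. Let $\bt'$ be $\bt|_{\cP'}$ plus the contributions in which that marking lies on an exit. This is an allowed input for $\cP'$.

In any other contribution, remove all exits and keep the connected piece containing the first marking. This piece is a fixed stable map to $\cP'$. Each of its other markings is either an original marking or the point of attachment of a branch that begins with an exit. By \eqref{glue}, the sum over all possibilities at such a marking is the insertion $\bt'(-\psi)$. This gives \eqref{point} for $\cP'$ with input $\bt'$.
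\end{proof}

\subsection{Maps to the fixed loci}
For root gerbes, the following formula and its proof by base change are due to Andreini, Jiang and Tseng \cite{AJT}.

\begin{lemma}\label{gerbe}
The part of $\Mbar_{0,p}(\cP_\sigma,D)$ with monodromies $b^1,\dots,b^p$ is empty unless $\kappa(D)+\sum b^j=0$ in $G_\sigma$. If this holds, its virtual class pushes forward to $|G_\sigma|^{-1}[\Mbar_{0,p}(B,D)]^{\mathrm{vir}}$, and over the locus of smooth curves it is a $G_\sigma$-gerbe.
\end{lemma}

\begin{proof}
Put $G'=G/G_\sigma=(\CC^\times)^{\{i\notin\sigma\}}$. Lifting a map $C\to B$ to $\cP_\sigma$ means lifting the $G'$-torsor $(L_i|_C)_{i\notin\sigma}$ to a $G$-torsor on a twisted curve over $C$. In suitable coordinates on $G$ and $G'$, this amounts to taking roots of line bundles. The degree of a lift is the element $\lambda\in\mathbb L_\QQ$ with $\lambda_i=c_1(L_i)\cdot D$ for $i\notin\sigma$. The degree of a line bundle is congruent modulo $\ZZ$ to the sum of its ages at the markings. So the total monodromy is $\exp(2\pi\sqrt{-1}\lambda)=-\kappa(D)$. On a smooth rational twisted curve, line bundles are classified by their degree and ages, subject only to this congruence. Hence for smooth $C$ the lift exists and is unique, with automorphism group $G_\sigma$.

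The forgetful map is a base change of $\mathfrak M_G\to\mathfrak M_{G'}$. Here $\mathfrak M_{G'}$ classifies prestable marked rational curves with a $G'$-torsor of the given degree, and $\mathfrak M_G$ classifies their representable lifts with the given monodromies. These stacks are smooth of equal dimension, and smooth curves are dense in both. The map between them is proper and quasi-finite, by \cite[Theorem 1.4.1]{AV} applied to the gerbe of lifts. It is therefore flat of degree $1/|G_\sigma|$. Since $\cP_\sigma\to B$ is \'etale, the obstruction theory is pulled back. So the virtual class is the flat pullback of $[\Mbar_{0,p}(B,D)]^{\mathrm{vir}}$, and the formula follows.
\end{proof}

\subsection{Shift operators}
Assume that $\Sigma$ is complete, and let $k\in\bN$. Let $\theta_k$ be the automorphism of $H^*(B)\otimes\Frac R[z]$ that fixes $H^*(B)$ and $z$ and sends $\chi$ to $\chi-\chi(k)z$.

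\begin{defn}
The shift operator $\cS_k:\cH\to\cH$ is the $\Lambda$-linear map given by
\begin{equation}\label{Sk}
(\cS_kg)_{\sigma,b'}=Q^{d_\sigma(k)}\Big(\prod_{i\in\sigma}[U_i]^{-b'_i}_{-b_i-k_i}\Big)\,\theta_k(g_{\sigma,b}),
\end{equation}
where $b'=b+k$ in $G_\sigma$ and $k_i=\chi_i^\sigma(k)$.
\end{defn}

\begin{prop}\label{shift}
The operator $\cS_k$ preserves $M_u\cH_+$, for every $u\in H\hot\Lambda$ with no term of degree $0$.
\end{prop}

\begin{proof}
We count sections of a Seidel space, as in \cite[Theorem 3.14]{Iritani}. Write $k=\sum a_i\rho_i$ with $a_i\in\ZZ$. Let $E$ be the toric stack bundle over $B\times\PP^1$ defined by the line bundles $L_i\boxtimes\mathcal O(a_i\cdot\infty)$. Let $\CC^\times$ rotate $\PP^1$ with tangent weights $-z$ at $0$ and $z$ at $\infty$. The natural linearization of $\mathcal O(\infty)$ has weights $0$ and $z$ at these points, and lifts the action to $E$.

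The fibers $E_0$ and $E_\infty$ are copies of $\cP$; let $\iota_0,\iota_\infty$ be their inclusions. The group $\CC^\times$ acts trivially on $E_0$, and through a cocharacter of $\TT$ on $E_\infty$. By \eqref{linear} for $E$, the equivariant classes and invariants of $E_\infty$ are obtained from those of $E_0$ by applying $\theta_k$ on each fixed component. Express $u$ in terms of $H^*(B)$, the $U_i$ and the $\one_b$. The same expression on $E$ defines a class $\hat u$ that restricts to $u$ on $E_0$ and to $\theta_ku$ on $E_\infty$.

Let $s_\sigma$ be the class of a curve in the $\TT$-fixed gerbe $E_\sigma$ lying over $\{\mathrm{pt}\}\times\PP^1$. Then $U_i\cdot s_\sigma=-\chi_i^\sigma(k)$. If $\sigma_0$ contains $\bar k$, it follows that $s_\sigma-s_{\sigma_0}=d_\sigma(k)$. For $\alpha,\alpha'\in H[z]$ put
\[
F=\sum_{\beta,p}\frac{Q^{\beta-s_{\sigma_0}}}{p!}
\big\langle\iota_{0*}\alpha,\ \iota_{\infty*}\theta_k\alpha',\ \hat u,\dots,\hat u\big\rangle^{E}_{0,p+2,\beta},
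\]
where $\beta$ runs over the classes of degree one over $\PP^1$. Since $E$ is proper, the coefficients of $F$ lie in $R[z]$.

We compute $F$ by $(\TT\times\CC^\times)$-localization. A fixed map consists of a section, which lies in some $E_\sigma$ over $\{\mathrm{pt}\}\times\PP^1$, and two possibly empty tails in $E_0$ and $E_\infty$. It contributes only if the first two markings lie over $0$ and $\infty$ respectively. The moving part of $H^0(\PP^1,T\PP^1)$ has Euler class $-z^2$, which cancels the factors $-z$ and $z$ produced by $\iota_{0*}$ and $\iota_{\infty*}$. By \eqref{glue}, summing over the tails inserts $M_u(-z)\alpha$ at the point $0$ of the section and $\theta_k(M_u(z)\alpha')$ at the point $\infty$. Empty tails give the identity terms of $M_u$.

It remains to integrate over the sections. Apply Lemma \ref{gerbe} to $E_\sigma$. If the monodromy at $\infty$ is $b$, then the monodromy at $0$ is the inverse of $b'=b+k$. These sections form a $G_\sigma$-gerbe over $B$, and are unobstructed in $E_\sigma$.

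For $i\in\sigma$, the normal line bundle $U_i$ has degree $-k_i$ on a section. Its rational eigensections are indexed by their order $a\in-b_i'+\ZZ$ at $0$. The one of order $a$ has order $-k_i-a$ at $\infty$ and spans a line of class $U_i+az$. Those with $0\le a\le-k_i$ form a basis of $H^0$, and those with $-k_i<a<0$ form a \v Cech basis of $H^1$. Therefore
\[
\frac{e(H^1)}{e(H^0)}=\frac{\prod_{a<0}(U_i+az)}{\prod_{a\le-k_i}(U_i+az)}
=[U_i]^{-b_i'}_{-b_i-k_i}\cdot\begin{cases}U_i^{-1}&\text{if }b'_i=0,\\ 1&\text{otherwise.}\end{cases}
\]
Comparing with \eqref{pairing} and \eqref{Sk}, and then using (F2), we obtain
\[
F=\big(M_u(-z)\alpha,\ \cS_kM_u(z)\alpha'\big)=\big(\alpha,\ M_u^{-1}\cS_kM_u\,\alpha'\big).
\]
The pairing is perfect over $R$, so $M_u^{-1}\cS_kM_u\,\alpha'\in\cH_+$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

Until Section \ref{sec:nonproper} we assume that $\Sigma$ is complete. By (F4) it suffices to treat $I=I_\cP^S|_{t=0}$. Let $\partial_i$ be the derivation of $\Lambda$ that kills $\tau$ and multiplies $Q^{D,\ell}$ by $\ell_i$. In particular $\partial_iQ^\beta=(U_i\cdot\beta)Q^\beta$. Put
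\[
A_i=x_i\cS_{\rho_i}-U_i-z\partial_i,\qquad 1\le i\le n+m .
\]

\begin{lemma}\label{Ifun}
The series $\cS_kI$ is non-localized for every $k\in\bN$, and $A_iI=0$ for every $i$.
\end{lemma}

\begin{proof}
On $\cP_\sigma$, for $i\in\sigma$, we have
\[
[U_i]^{-b_i'}_{-b_i-k_i}\cdot\theta_k\big([U_i]^{-b_i}_{\ell_i}\big)
=[U_i]^{-b_i'}_{-b_i-k_i}\,[U_i]^{-b_i-k_i}_{\ell_i-k_i}=[U_i]^{-b_i'}_{\ell_i-k_i}.
\]
Taking $\ell-\chi^\sigma(k)$ as the new index of summation on each $\cP_\sigma$ gives
\[
\cS_kI=\sum_D\sum_{\ell\in\mathbb K(\kappa(D)+k)}J_D\,Q^{D,\ell+\Psi(k)}\,\Phi_\ell\,\one_{v(\kappa(D)+k,\ell)} .
\]
(For $B$ a point, compare \cite{CCIT20}.) The denominators of $\Phi_\ell$ are factors $U_j+az$ with $a>0$, so this series is non-localized. For $k=\rho_i$, replace $\ell$ by $\ell-e_i$, where $e_i$ is the $i$-th basis vector. The identities
\[
x_iQ^{D,\ell-e_i+\Psi(\rho_i)}=Q^{D,\ell},\qquad \Phi_{\ell-e_i}=(U_i+\ell_iz)\Phi_\ell
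\]
then give $A_iI=0$.
\end{proof}

Let $z+\bt$ be the polynomial part of $I$ at $z=\infty$. The case $k=0$ of Lemma \ref{Ifun} shows that $\bt\in\cH_+$. Let $f\in\cL_\cP$ be the point with input $\bt$, and put $g=I-f$. We must show that $g=0$.

By (F1), $f\in zM_u\cH_+$ for some $u$. By Proposition \ref{shift} and (F3), this space is preserved by all $\cS_k$ and $A_i$. Together with Lemma \ref{Ifun}, this gives
\begin{equation}\label{key}
\cS_kg\text{ is non-localized for all }k,\qquad A_ig\in zM_u\cH_+\text{ for all }i .
\end{equation}
Suppose that $g\ne0$. Choose a monomial $\mu$ of least degree whose coefficient $\epsilon$ in $g$ is nonzero, and choose $(\sigma,b)$ with $\epsilon_{\sigma,b}\ne0$. Write $\partial_i\mu=\mu_i\,\mu$ with $\mu_i\in\QQ$, and abbreviate $\chi_i=\chi_i^\sigma$.

\subsection{Step 1: Poles}
We claim that $\epsilon_{\sigma,b}\in z^{-1}(H^*(B)\otimes R)[z^{-1}]$. Since $\epsilon$ is non-localized and vanishes at $z=\infty$, it is enough to exclude poles at $z\ne0$. The poles of $f_{\sigma,b}$ are among those listed in \eqref{poles}, and by inspection so are those of $I_{\sigma,b}$. Fix $i$ and $c$ as in \eqref{poles}, and put
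\[
k=-b+(c+b_i)\rho_i+\sum_{j\in\sigma,\ j\ne i}\rho_j .
\]
Then $b+k=0$ in $G_\sigma$, $\chi_i(k)=c$, and $\bar k$ is interior to $\sigma$. So $d_{\sigma'}(k)\ne0$ for every $\sigma'\ne\sigma$, and by minimality the coefficient of $\mu$ in $\cS_kg$ is supported on $\mathcal{IP}_\sigma$. Pair this coefficient with an untwisted class $\gamma\in H^*(B)$. By \eqref{pairing}, \eqref{Sk} and \eqref{key},
\[
\int_B\gamma\cdot\theta_k(\epsilon_{\sigma,b})\prod_{a=1}^{c+b_i-1}(U_i-az)\ \in\ R(\!(z^{-1})\!).
\]
The product is a unit in $H^*(B)\otimes R(\!(z^{-1})\!)$ and $\gamma$ is arbitrary, so $\theta_k(\epsilon_{\sigma,b})$ lies in this ring. Hence $\chi_i$ does not divide the reduced denominator of any of its coordinates: otherwise it would divide the numerator too. Since $\theta_k(\chi_i+cz)=\chi_i$, the function $\epsilon_{\sigma,b}$ has no pole at $\chi_i+cz=0$. This proves the claim.

\subsection{Step 2: Difference equations}
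On $\cP_\sigma$, the ring $H^*(B)\otimes R$ is the polynomial ring over $H^*(B)$ in the $U_i$ with $i\in\sigma$. By Step 1,
\[
\epsilon_{\sigma,b}=h\,z^{-r}+O(z^{1-r})\qquad\text{as }z\to0,
\]
where $r\ge1$ and $h$ is a nonzero polynomial in these variables.

The series $A_ig$ has no terms of degree less than $\deg\mu$, and $M_u$ is the identity in degree $0$. So by \eqref{key} the coefficient of $\mu$ in $A_ig$ lies in $zH[z]$. We examine its $(\sigma,b)$-component.

If $i\notin\sigma$, then $x_iQ^{d_\sigma(\rho_i)}$ has positive degree and $U_i=0$ on $\cP_\sigma$. The component is $-\mu_iz\,\epsilon_{\sigma,b}$. Therefore
\begin{equation}\label{face}
\mu_i=0\quad\text{for all }i\notin\sigma .
\end{equation}
If $i\in\sigma$, the component is
\[
(U_i-b_iz)\,\epsilon_{\sigma,b}\big|_{U_i\to U_i-z}-(U_i+\mu_iz)\,\epsilon_{\sigma,b}.
\]
Its coefficient of $z^{1-r}$ must vanish, which says that $U_i\,\partial h/\partial U_i=-(\mu_i+b_i)h$. Hence
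\begin{equation}\label{monomial}
h=\gamma\prod_{i\in\sigma}U_i^{-\mu_i-b_i}\qquad\text{for some nonzero }\gamma\in H^*(B).
\end{equation}

\subsection{Step 3: Restriction to a fixed locus}
We now expand at $z=0$, and write $[\ \cdot\ ]_-$ for the polar part. For $y\in H^*(B)\otimes\Frac R$, let $\deg_\chi y$ be the exponent of growth of $y$ when all equivariant parameters are multiplied by a large scalar. Define the \emph{order} of a term $y\,Q^\beta\one_{b'}$ to be
\[
\deg_\chi y+\sum_{i\in\sigma}(U_i\cdot\beta+b'_i),
\]
ignoring powers of $z$ and $\tau$. We write $\approx$ for equality modulo terms of negative order. By \eqref{face} and \eqref{monomial}, the term $hz^{-r}\mu\one_b$ has order exactly $0$. So we reach a contradiction once we show that
\begin{equation}\label{goal}
[f_{\sigma,b}]_-\one_b\approx[I_{\sigma,b}]_-\one_b\qquad\text{in the coefficient of }\mu .
\end{equation}

Let $I^0$ be the part of $I|_{\mathcal{IP}_\sigma}$ with $\ell_i=0$ for all $i\notin\sigma$. By \eqref{face} it contains the $\mu$-term. The leading term of $[U_i]^p_q$ is $\chi_i^{p-q}$, so
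\begin{equation}\label{leading}
I^0\approx\sum_DJ_D(\tau,z)\,Q^{\beta}\prod_{i\in\sigma}\chi_i^{-U_i\cdot\beta-b'_i}\,\one_{b'},
\end{equation}
where $\beta=\beta_\sigma(D)$ and $b'=\kappa(D)$ in $G_\sigma$. The $J$-function is $z+\tau+O(z^{-1})$. So the regular part of $I^0$ at $z=0$ is $z+\bt^0$ with $\bt^0\approx\tau$.

Now apply Lemma \ref{restrict} to the chart of $\sigma$, which is the total space of $\bigoplus_{i\in\sigma}U_i$ over $\cP_\sigma$. Its fixed stable maps are the stable maps $\mathcal C\to\cP_\sigma$, on whose moduli $\psi$ is nilpotent. Let $\{\gamma_a\}$, $\{\gamma^a\}$ be dual bases of $H^*(B)$. Using \eqref{pairing}, we get
\begin{equation}\label{twisted}
[f_{\sigma,b}]_-=|G_\sigma|\sum_{D,p,a}\frac{Q^{\beta_\sigma(D)}}{p!}\,\gamma^a
\int_{[\Mbar_{0,p+1}(\cP_\sigma,D)]^{\mathrm{vir}}}
W\,\frac{\ev_0^*(\gamma_a\one_{\hat b})}{z-\psi_0}\prod_{j=1}^p\ev_j^*\bt'(-\psi_j),
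\end{equation}
where $z+\bt'$ is the regular part of $f|_{\mathcal{IP}_\sigma}$ at $z=0$ and
\[
W=\frac{\prod_{i\in\sigma:\,b_i=0}\ev_0^*U_i}{\prod_{i\in\sigma}e_\TT\big(R\Gamma(\mathcal C,U_i)\big)} .
\]
Each summand has $D\ne0$ or $p\ge2$. So the coefficient of $\mu$ involves only terms of $\bt'$ of degree less than $\deg\mu$, and there $f$ agrees with $I$. By \eqref{support} and \eqref{face}, only terms with $\ell_i=0$ for all $i\notin\sigma$ can contribute. We may therefore replace $\bt'$ by $\bt^0$.

Consider maps of class $\beta=\beta_\sigma(D)$ with monodromies $\hat b,b^1,\dots,b^p$. By Riemann-Roch for twisted curves, $R\Gamma(\mathcal C,U_i)$ has rank $1+U_i\cdot\beta-\hat b_i-\sum_jb_i^j$. Also, $1-b_i-\hat b_i$ is $1$ if $b_i=0$ and is $0$ otherwise. So the leading term of $W$ is the scalar
\[
\prod_{i\in\sigma}\chi_i^{-U_i\cdot\beta-b_i+\sum_jb_i^j}.
\]
It follows that a term of \eqref{twisted}, placed in the sector $b$, has order at most the sum of the orders of its $p$ inputs. Modulo negative order, we may thus replace $\bt^0$ by $\tau$ and $W$ by $\prod_{i\in\sigma}\chi_i^{-U_i\cdot\beta-b_i}$.

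By Lemma \ref{gerbe}, the remaining integral vanishes unless $b=\kappa(D)$ in $G_\sigma$, and in that case it is $|G_\sigma|^{-1}$ times the corresponding invariant of $B$. So \eqref{twisted} becomes
\[
\sum_{D:\ \kappa(D)=b\text{ in }G_\sigma}[J_D(\tau,z)]_-\,Q^\beta\prod_{i\in\sigma}\chi_i^{-U_i\cdot\beta-b_i}.
\]
This is the polar part of the $b$-component of \eqref{leading}, which proves \eqref{goal}. Hence $g=0$, and Theorem \ref{main} holds for complete fans.

\subsection{Non-proper fibers}\label{sec:nonproper}
Suppose that $\Sigma$ is not complete. Choose $\rho_0\in\bN$ with $-\bar\rho_0$ in the interior of $|\Sigma|$. Joining $\bar\rho_0$ to each cone in the boundary of $|\Sigma|$ extends $\Sigma$ to a complete simplicial fan. This fan is projective. Indeed, let $\varphi$ be strictly convex on $\Sigma$ and put $s(y)=\min\{s\ge0:y-s\bar\rho_0\in|\Sigma|\}$. Then $s$ is convex, and $\varphi(y-s(y)\bar\rho_0)$ is strictly convex on each domain of linearity of $s$. Adding a large multiple of $s$ makes it strictly convex everywhere.

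Take $L_0$ trivial, and let $\overline\cP$ be the resulting bundle. It contains $\cP$ as the locus $w_0\ne0$. Extend $t$ to $\overline\cP$. By the complete case and Lemma \ref{restrict}, the restriction of $I^S_{\overline\cP}$ to $\cP$ has the form \eqref{point}. By \eqref{support} it involves only monomials with $\ell_0\ge0$. So does its input, which is obtained from it by partial fractions. On such series, deleting the monomials with $\ell_0>0$ is a ring homomorphism. It fixes the Novikov variables of curves in $\cP$, so it preserves the form \eqref{point}. It sends $I^S_{\overline\cP}|_\cP$ to $I^S_\cP$. This proves Theorem \ref{main}. \qed

\begin{remark}
If the $L_i$ are nef, the input of $I^S_\cP$ is polynomial in $z$ even for non-proper fibers. For an unbounded axis $i$ of $\sigma$ we have $\chi^\sigma_i\ge0$ on $|\Sigma|$. So \eqref{support} gives $\ell_i=-\chi_i^\sigma\big(\kappa(D)+\sum_{j\notin\sigma}\ell_j\rho_j\big)\le0$, and $I^S_\cP$ has no pole along that axis.
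\end{remark}

\begin{thebibliography}{99}

\bibitem{AGV} D. Abramovich, T. Graber, A. Vistoli, \emph{Gromov-Witten theory of Deligne-Mumford stacks}, Amer. J. Math. 130 (2008), 1337--1398.

\bibitem{AV} D. Abramovich, A. Vistoli, \emph{Compactifying the space of stable maps}, J. Amer. Math. Soc. 15 (2002), 27--75.

\bibitem{AJT} E. Andreini, Y. Jiang, H.-H. Tseng, \emph{Gromov-Witten theory of root gerbes I: structure of genus $0$ moduli spaces}, J. Differential Geom. 99 (2015), 1--45.

\bibitem{BCS} L. Borisov, L. Chen, G. Smith, \emph{The orbifold Chow ring of toric Deligne-Mumford stacks}, J. Amer. Math. Soc. 18 (2005), 193--215.

\bibitem{BMO} A. Braverman, D. Maulik, A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. 227 (2011), 421--458.

\bibitem{Brown} J. Brown, \emph{Gromov-Witten invariants of toric fibrations}, Int. Math. Res. Not. IMRN 2014, no. 19, 5437--5482.

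\bibitem{CCK} D. Cheong, I. Ciocan-Fontanine, B. Kim, \emph{Orbifold quasimap theory}, Math. Ann. 363 (2015), 777--816.

\bibitem{CFK} I. Ciocan-Fontanine, Y. Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

\bibitem{CCIT09} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Computing genus-zero twisted Gromov-Witten invariants}, Duke Math. J. 147 (2009), 377--438.

\bibitem{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015), 1878--1912.

\bibitem{CCIT20} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{Hodge-theoretic mirror symmetry for toric stacks}, J. Differential Geom. 114 (2020), 41--115.

\bibitem{Giv98} A. Givental, \emph{Elliptic Gromov-Witten invariants and the generalized mirror conjecture}, in: Integrable systems and algebraic geometry (Kobe/Kyoto, 1997), World Scientific, 1998, 107--155.

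\bibitem{Giv04} A. Givental, \emph{Symplectic geometry of Frobenius structures}, in: Frobenius manifolds, Aspects Math. E36, Vieweg, 2004, 91--112.

\bibitem{Gonzalez} E. Gonz\'alez, \emph{Quantum Kirwan and shift operators}, arXiv:2612.20245.

\bibitem{GP} T. Graber, R. Pandharipande, \emph{Localization of virtual classes}, Invent. Math. 135 (1999), 487--518.

\bibitem{Iritani} H. Iritani, \emph{Shift operators and toric mirror theorem}, Geom. Topol. 21 (2017), 315--343.

\bibitem{IK} H. Iritani, Y. Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

\bibitem{Jiang} Y. Jiang, \emph{The orbifold cohomology ring of simplicial toric stack bundles}, Illinois J. Math. 52 (2008), 493--514.

\bibitem{JTY} Y. Jiang, H.-H. Tseng, F. You, \emph{The quantum orbifold cohomology of toric stack bundles}, Lett. Math. Phys. 107 (2017), 439--465, arXiv:1503.00155.

\bibitem{Koto} Y. Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv:2310.09888.

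\bibitem{OP} A. Okounkov, R. Pandharipande, \emph{The quantum differential equation of the Hilbert scheme of points in the plane}, Transform. Groups 15 (2010), 965--982.

\bibitem{Seidel} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997), 1046--1095.

\bibitem{ST} S. Supekar, H.-H. Tseng, \emph{Wall-crossing for quasimaps to GIT stack bundles}, arXiv:2212.00910.

\bibitem{Tseng} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010), 1--81.

\bibitem{TW} H.-H. Tseng, D. Wang, \emph{Seidel representation for symplectic orbifolds}, arXiv:1207.4246.

\end{thebibliography}
\end{document}
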